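\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\str#1{\mathbf{#1}}
\def\K{\mathcal K}
\def\uf{\mathfrak u}
\def\vf{\mathfrak v}
\begin{document}

\title{Exact big Ramsey degrees of random and clique-free hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the big Ramsey degrees of the random $k$-uniform hypergraph for every $k$ and, more generally, of the random structure in any relational language with finitely many symbols of each arity. We also determine them for the universal homogeneous $K_r^{(3)}$-free 3-uniform hypergraph, for every $r\geq4$. In each case the degree is the number of explicitly described finite objects, called diaries. For example, the degree for colourings of hyperedges is $94$ in the random 3-uniform hypergraph and $1876$ in the tetrahedron-free one.
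\end{abstract}

\maketitle

\section{Introduction}
Throughout, hypergraphs are viewed as relational structures. Let $\str B$ be a countably infinite structure and $\str A$ a finite substructure of it. The \emph{big Ramsey degree} of $\str A$ in $\str B$ is the least $l$ such that every finite colouring of the embeddings of $\str A$ into $\str B$ takes at most $l$ values inside some copy of $\str B$. Dividing it by $|\mathrm{Aut}(\str A)|$ gives the corresponding number for colourings of copies.

Exact degrees are well understood for many binary structures. They were found for the rationals by Devlin~\cite{Devlin}, and for the Rado graph by Sauer~\cite{Sauer} and Laflamme, Sauer and Vuksanovic~\cite{LSV}. Following the upper bounds of Dobrinen~\cite{Dobrinen} and Zucker~\cite{Zbinary}, the degrees in all finitely constrained binary free amalgamation classes were characterised in~\cite{Exact} by means of \emph{diaries}.

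Much less is known in higher arities. Balko, Chodounsk\'y, Hubi\v cka, Kone\v cn\'y and Vena~\cite{Source} proposed, without proof, a description of the degrees of the random 3-uniform hypergraph. Finiteness was proved in~\cite{Finite}, and in~\cite{Languages} for all languages with finitely many symbols of each arity. The exact values were then posed as open problems in~\cite[Problems 6.3.1--6.3.3]{Exact} and~\cite[Problem 7.2]{Languages}. Hubi\v cka, Kone\v cn\'y and Zucker~\cite{HKZ} have since announced a solution for the random 3-uniform hypergraph and discussed extending it to finite languages; we know their announcement through the account in~\cite{Hu}. Hu~\cite{Hu} proved that the random structures in all the languages above admit big Ramsey structures, leaving an effective description open. The same paper shows that, with a ternary relation, finitely many forbidden irreducible substructures can make the degrees infinite. We know of no earlier characterisation for a hypergraph of uniformity at least three with a forbidden clique.

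\medskip

We solve the problem for random structures of all arities, bounded or not, and for all forbidden cliques in uniformity three.

\begin{theorem}\label{thm:A}
Let $\str R$ be the random $k$-uniform hypergraph, where $k\geq2$, or the Fra\"\i ss\'e limit of all finite $L$-structures with injective relations, where $L$ has finitely many symbols of each arity and is not unary. The big Ramsey degree of $\str A$ in $\str R$ is the number of pairs consisting of a linear order of $\str A$ and a diary (Definition~\ref{def:diary}) on the resulting ordered structure.
\end{theorem}

\begin{theorem}\label{thm:B}
Let $r\geq4$ and let $\str H_r$ be the Fra\"\i ss\'e limit of the finite 3-uniform hypergraphs with no clique on $r$ vertices. The big Ramsey degree of $\str A$ in $\str H_r$ is the number of pairs consisting of a linear order of $\str A$ and an $r$-diary (Definition~\ref{def:rdiary}) on the resulting ordered hypergraph.
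\end{theorem}

Theorem~\ref{thm:A} answers~\cite[Problem 6.3.2]{Exact}; its case $k=3$ is the subject of~\cite{HKZ}. Theorem~\ref{thm:B} answers~\cite[Problem 6.3.3]{Exact} for the 3-uniform analogues of the Henson graphs. For $\str H_r$, and for $\str R$ of bounded arity, any diary on the whole structure is a big Ramsey structure in the sense of Zucker~\cite{Zdynamics}.

The proofs do not assume that the degrees are finite. The upper bounds come from a Ramsey theorem in the spirit of~\cite{Types,Successor}, which we prove by the ultrafilter method for variable words (cf.~\cite{BBH}). The lower bounds use the same theorem a second time. It makes an arbitrary copy canonical, as in~\cite{BPT}, and this defines a map from finite diaries to finite diaries. We show that the map is injective. Hence it is surjective, and so every diary occurs in the copy.

\section{Preliminaries}
An \emph{alphabet} is a sequence $\Lambda=(\Lambda_j)_{j\geq1}$ of finite sets, each containing $0$. Its \emph{arity} is $\sup\{j:|\Lambda_j|>1\}$. A \emph{$\Lambda$-structure} is a linearly ordered set, finite or of type $\omega$, in which every non-empty finite subset $s$ has a \emph{label} $\lambda(s)\in\Lambda_{|s|}$. Embeddings are increasing and preserve labels, and subsets are identified with the substructures they induce. Ordered $k$-uniform hypergraphs are the case where $\Lambda_k=\{0,1\}$ and all other $\Lambda_j$ are $\{0\}$. For ordered $L$-structures, the label of $s$ records which enumerations of $s$ lie in which relations.

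A member of a class is \emph{universal} if every member embeds into it. Each Fra\"\i ss\'e limit above is universal under any order of type $\omega$, because every one-point extension has infinitely many realisations.

We write $H_{<z}$ for the set of vertices of $H$ below $z$, and similarly $H_{\leq z}$ and $H_{>z}$. Positions of vertices are counted from $0$. If $W$ is finite and $s$ is a finite set of later vertices, the \emph{type of $s$ over $W$} is the isomorphism type of $W\cup s$.

We use two classical results (see~\cite{Todorcevic}). By the Hales--Jewett theorem, for a finite set $Q$, a given number of colours and large $p$, every colouring of $Q^p$ has a monochromatic combinatorial line. By the Ellis--Numakura lemma, a non-empty compact Hausdorff semigroup in which all maps $x\mapsto xy$ are continuous has an idempotent. Limits along an ultrafilter $\uf$ are written $\lim_{x\to\uf}$.

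\section{A Ramsey theorem for tight sets}\label{sec:ramsey}
Let $\Gamma$ be an alphabet and let $\K$ be the class of $\Gamma$-structures omitting a family of finite \emph{forbidden} structures. We assume that either nothing is forbidden, or $\Gamma$ has finite arity $k\geq2$ and every forbidden structure has at least $k$ vertices and non-zero labels on all its $k$-subsets. In particular, any two vertices of a forbidden structure lie in a set with a non-zero label.

\begin{definition}
An \emph{$(\ell,\ell')$-insertion} is a map $f$, defined on the members of $\K$ with at least $\ell$ vertices, such that
\begin{enumerate}
\item $f(H)\in\K$ arises from $H$ by adding $\ell'-\ell$ new vertices at fixed positions below $\ell'$, and
\item $f$ commutes with deleting vertices other than the first $\ell$.
\end{enumerate}
We put $|f|=\ell'$. A \emph{letter at $\ell$} is an $(\ell,\ell+1)$-insertion whose new vertex has position $\ell$.

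Let $E\subseteq H\in\K$ be finite. A vertex $z\notin E$ is \emph{redundant for $E$} if $H_{\leq z}\cup E_{>z}=a(H_{<z}\cup E_{>z})$ for some letter $a$ at the position of $z$. The set $E$ is \emph{tight} if every $z\notin E$ below $\max E$ is redundant for it.
\end{definition}

Letters will be built as follows. Suppose that some finite structures with at least $\ell$ vertices are declared \emph{old}, and that a rule adds a vertex $z$ at position $\ell$ to each of them. Assume that both oldness and the rule are compatible with deleting vertices other than the first $\ell$. In an arbitrary $H$, call a set $s$ of later vertices old if it forms an old structure with the first $\ell$ vertices. The \emph{zero extension} $a$ of the rule labels a set containing $z$ according to the rule if its part after $z$ is old, and by $0$ otherwise. It commutes with deletions, so it is a letter if its values lie in $\K$. Our assumption on forbidden structures gives:
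\begin{itemize}
\item[$(*)$] If $a(H)$ contains a forbidden structure $Z$, then $z\in Z$ and all subsets of $Y=Z_{>z}$ with fewer than $k$ elements are old.
\end{itemize}
We call such a set $Y$ an \emph{obstruction}.

To prove that $z$ is redundant for $E$, we shall check that subsets of $E_{>z}$ with the same type over $H_{<z}$ have the same type over $H_{\leq z}$. Then $H$ defines a rule on the structures $H_{<z}\cup s$ with $s\subseteq E_{>z}$, and it remains to exclude obstructions. An old set is not an obstruction, since $H\in\K$.

\begin{lemma}\label{lem:lift}
If $f$ is an $(\ell,\ell')$-insertion and $a$ is a letter at $\ell$, then $f\circ a=a'\circ f$ for some letter $a'$ at $\ell'$.
\end{lemma}
\begin{proof}
Declare the finite structures $f(H)$ old and let $a'$ be the zero extension of the rule $f(H)\mapsto f(a(H))$. Suppose that $Y$ is an obstruction in $H'$. A set which has a non-zero label and contains a vertex at one of the new positions of $f$ has fewer than $k$ vertices in $Y$. By $(*)$, therefore, the first $\ell'$ vertices of $H'$ together with $Y$ form a structure $f(H)$. The forbidden structure then lies in $f(a(H))\in\K$, a contradiction.
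\end{proof}

Let $W\cup G_1,W\cup G_2,\ldots\in\K$ be finite structures with a common initial segment $W$. Their \emph{sum} $W+G_1+G_2+\cdots$ lists $W$ and disjoint copies of the $G_i$ in this order, with label $0$ on every set meeting two of the $G_i$. It belongs to $\K$.

\begin{lemma}\label{lem:sum}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The union of a tight set and a finite initial segment is tight.
\item In $W+G_1+G_2+\cdots$, the union of $W$ and finitely many $G_i$ is tight.
\item If $W\cup F$ is tight in $W\cup G_2$, then $W\cup F$ and $W\cup G_1\cup F$ are tight in $W+G_1+G_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is immediate. A vertex $z$ that shares no non-zero label with a vertex of $E_{>z}$ is redundant for $E$, since an obstruction would be empty. This gives (b) and deals with the vertices of $G_1$ in (c). For $z\in G_2\setminus F$, use the given letter while ignoring the positions of $G_1$, and put $0$ on the sets that contain $z$ and meet these positions.
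\end{proof}

\begin{theorem}\label{thm:ramsey}
There is $M\in\K$ with the following property. For every $N$ and every finite colouring $\chi$ of the subsets of $M$ of size at most $N$, there is a function $\beta$ on isomorphism types such that every $H\in\K$ has an embedding $g\colon H\to M$ with $\chi(g[E])=\beta(E)$ for all tight $E\subseteq H$ of size at most $N$.
\end{theorem}
\begin{proof}
The vertices of $M$ are the non-empty finite members of $\K$ up to isomorphism, listed in order of size. A set of structures which are all initial segments of one of them gets the label that their last vertices have there. All other sets get $0$. A forbidden structure in $M$ would be a chain of initial segments, so $M\in\K$.

\smallskip\noindent\emph{An idempotent.}
Let $\mathcal I_\ell$ and $\mathcal J_\ell$ be the sets of those $(\ell,\cdot)$-insertions and $(\ell+1,\cdot)$-insertions, respectively, which leave the first $\ell$ vertices in place. Call a sequence $\uf=(\uf_\ell)$ of ultrafilters on the sets $\mathcal J_\ell$ \emph{balanced} if, for each $\ell$, the image $\bar\uf_\ell$ of $\uf_\ell$ under $h\mapsto h\circ a$ is the same for all letters $a$ at $\ell$. The balanced sequences form a compact space.

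To see that this space is non-empty it suffices, given a finite set $Q$ of letters at $\ell$ and a finite colouring of $\mathcal I_\ell$, to find $h\in\mathcal J_\ell$ such that all $h\circ a$ with $a\in Q$ have the same colour. A word $a_1\ldots a_p\in Q^p$ defines a member of $\mathcal I_\ell$: insert $p$ vertices, the $i$th labelled as $a_i$ prescribes, and put $0$ on sets containing two of them. Take a monochromatic line. Given $H$ with vertex $v$ at position $\ell$, let $h$ replace $v$ by $p$ vertices. At the variable places of the line put copies of $v$, the first being $v$ itself. At a place with constant $a$ put the new vertex of $a(H\setminus\{v\})$. Again sets containing two of the $p$ vertices get $0$. Then $h\in\mathcal J_\ell$, and the maps $h\circ a$ are the points of the line.

For balanced $\uf$ and $\vf$ put
\[(\uf\vf)_\ell=\lim_{f\to\bar\uf_\ell}\ \lim_{h\to\vf_{|f|}}h\circ f.\]
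By Lemma~\ref{lem:lift}, $h\circ f\circ a=h\circ a'\circ f$. So $\uf\vf$ is balanced, and $\overline{\uf\vf}_\ell$ is the limit of $f'\circ f$ as $f\to\bar\uf_\ell$ and $f'\to\bar\vf_{|f|}$. It follows that the product is associative. It is continuous in $\uf$, so we may fix a balanced $\uf$ with $\uf\uf=\uf$.

\smallskip\noindent\emph{Values.}
A \emph{task at level $\ell$} is a structure $T\in\K$ with at least $\ell$ vertices and with at most $N$ marked vertices, where all vertices after the first $\ell$ are marked. There are finitely many tasks at each level. Insertions act on tasks, leaving new vertices unmarked. If $|T|=\ell$, let $\nu_\ell(T)$ be the colour of the set $\{T_{\leq v}:v\text{ is marked}\}$. Otherwise define, by recursion on $|T|-\ell$,
\[\nu_\ell(T)=\lim_{h\to\uf_\ell}\nu_{|h|}(h(T)).\]
Since $\uf=\uf\uf$, for $|T|>\ell$ and every letter $a$ at $\ell$ we also have
\[\nu_\ell(T)=\lim_{f\to\bar\uf_\ell}\nu_{|f|}(f(T))=\lim_{h\to\uf_\ell}\nu_{|h|}(h(a(T))).\]
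There are only finitely many possibilities for $T$ and $a(T)$. Starting with $\ell_0=0$, we can thus choose $h_d\in\mathcal J_{\ell_d}$ and put $\ell_{d+1}=|h_d|$ so that
\begin{equation}\label{eq:val}
\nu_{\ell_{d+1}}(h_d(T))=\nu_{\ell_d}(T)=\nu_{\ell_{d+1}}(h_d(a(T)))
\end{equation}
for all tasks $T$ at level $\ell_d$ with $|T|>\ell_d$ and all letters $a$ at $\ell_d$. Let $\beta(E)=\nu_0(E)$, with all vertices of $E$ marked.

\smallskip\noindent\emph{The embedding.}
The map $f_d=h_{d-1}\circ\cdots\circ h_0$ is a $(d,\ell_d)$-insertion. Given $H$ on an initial segment of $\omega$, let $g(v)=f_d(H)_{\leq v}$ for $d>v$; this does not depend on $d$. Then $g$ is an embedding. Let $E$ be tight and let $T_d=f_d(H_{<d}\cup E)$ with $E$ marked, for $0\leq d\leq\max E+1$. If $d\in E$, then $T_{d+1}=h_d(T_d)$. If $d\notin E$, then tightness and Lemma~\ref{lem:lift} give $T_{d+1}=h_d(a'(T_d))$ for a letter $a'$. By~\eqref{eq:val} all the values $\nu_{\ell_d}(T_d)$ are equal. The first is $\beta(E)$ and the last is $\chi(g[E])$.
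\end{proof}

\section{Big Ramsey degrees of random hypergraphs}\label{sec:random}
Fix an alphabet $\Lambda$ of arity $k\geq2$. If $k$ is finite, put $m=k-1$. If $k=\infty$, fix any $m\geq1$; we shall then colour only sets with at most $m$ vertices, on which the definition below does not depend on $m$. A \emph{cell} is a non-empty set of at most $m$ vertices, and its \emph{faces} are its non-empty subsets. Faces of two cells of equal size \emph{correspond} through the increasing bijection. We write $us$ for $\{u\}\cup s$.

For the Rado graph, the degrees count the ways in which vertices can split in the tree of types. In higher arities all cells have types, and two further rules appear. First, cells split before their faces do; for pairs this is already visible in~\cite[Definition 5.2]{Source}. Second, cells are sorted at the very beginning according to their own future.

\begin{definition}\label{def:diary}
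A \emph{diary} on a $\Lambda$-structure $A$ is a sequence of \emph{states} $(A_t,\equiv_t)$, $t=0,1,\ldots$, joined by \emph{steps}. Here $A_0=A$, the relation $\equiv_t$ is an equivalence on the cells of $A_t$, and the following hold.
\begin{enumerate}[label=(D\arabic*)]
\item Equivalent cells have the same size, and their corresponding faces are equivalent.
\item Step $t$, which leads from state $t$ to state $t+1$, is a split or a leaf. A \emph{split} divides one class into two non-empty classes, designated \emph{left} and \emph{right}. A \emph{leaf} removes $u=\min A_t$ and all cells containing it. Every vertex is eventually removed.
\item If step $t$ removes $u$, then $\{u\}$ is alone in its class. Moreover, if $s\equiv_ts'$ do not contain $u$, then $\lambda(x\cup s)=\lambda(x\cup s')$ for all $x\subseteq A_{\leq u}$, and $us\equiv_tus'$ provided that $|s|<m$.
\item $s\equiv_0s'$ if and only if $s$ and $s'$ have the same shape.
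\end{enumerate}
The \emph{restriction} $\Delta|B$ of a diary $\Delta$ to $B\subseteq A$ is obtained by restricting all states to $B$ and omitting the steps that no longer change anything. The other steps are \emph{retained}. The \emph{shape} of a cell $s$ is the isomorphism type of $\Delta|s$, including the labels on $s$.
\end{definition}

The shape of a cell depends only on what happens to smaller cells, so (D4) is not circular. Restrictions of diaries are diaries. A finite structure carries finitely many diaries, and hence every state of any diary has finitely many classes.

\begin{theorem}\label{thm:main}
Let $K$ be a universal $\Lambda$-structure and let $n\geq1$, with $n\leq m$ if $k=\infty$.
\begin{enumerate}[label=(\alph*)]
\item Every $\Lambda$-structure carries a diary.
\item Let $\Delta$ be a diary on $A$, and colour the subsets of $K$ of size at most $n$ with finitely many colours. Then there is an embedding $g\colon A\to K$ such that the colour of $g[B]$ depends only on the isomorphism type of $\Delta|B$.
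\item Every diary on $K$ has all diaries with at most $n$ vertices among its restrictions.
\end{enumerate}
\end{theorem}

This implies Theorem~\ref{thm:A}. Order $\str R$ in type $\omega$ to get $K$, and fix a diary on it. Every embedding of $\str A$ induces an order and a diary on $\str A$. Each copy of $\str R$ is universal, so by (c) it contains all such pairs. Conversely, given a colouring of embeddings, colour each set by the list of colours of the embeddings onto it, and apply (b) with $A=K$.

\subsection{Existence of diaries}
Call two cells of $A_{\geq u}$ \emph{$u$-similar} if the increasing bijection between them and the identity on $A_{\leq u}$ combine to an isomorphism. We build a diary with one stage for each vertex $u$. The stage refines the partition until two cells are equivalent exactly when they are $u$-similar and have the same shape. It splits cells of size $m$ first, then cells of size $m-1$, and so on, and it ends with the leaf $u$. The splits are chosen by induction on the size $j$ of the cells. Once they are fixed for smaller cells at all stages, the shapes of cells of size $j$ are determined, and the splits of these cells can be chosen arbitrarily.

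Condition (D1) holds because larger cells split first. The only part of (D3) that needs proof is that $us$ and $us'$ have the same shape if $s\equiv s'$ at the leaf $u$ and $|s|<m$. By (D1) and induction on $|s|$, their corresponding proper faces are equivalent at that time. So the steps up to the leaf $u$ act on the two sets in the same way. The later steps are the remaining steps of $\Delta|s$ and $\Delta|s'$, and these are isomorphic. This proves Theorem~\ref{thm:main}(a).

\subsection{The upper bound}
Let $\Sigma_j$ be the set of shapes of cells of size $j$. Put $\Gamma_j=\Lambda_j\times(\Sigma_j\cup\{0\})$ for $j\leq m$ and $\Gamma_j=\Lambda_j$ for $j>m$. Let $\K$ consist of all $\Gamma$-structures. Forgetting second coordinates gives the \emph{underlying} $\Lambda$-structure. Fix $q>m$ and a non-zero label $1\in\Lambda_q$.

We encode a diary $\Delta$ on $A$ by a structure $\Delta^\sharp\in\K$, which has one \emph{block} $X_t$ for each step $t$, listed in the order of the steps. The block of the leaf $u$ is $\{u\}$. The block of a split of cells of size $j$ consists of $q-j$ \emph{auxiliary} vertices. Subsets of $A$ keep their labels, and cells also get their shapes. If step $t$ is a split and $s$ is in its right class, then $X_t\cup s$ gets the label $1$. All other sets get $0$. Note that the label of a vertex tells whether it is auxiliary.

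Put $W_t=\bigcup_{i<t}X_i$. For $B\subseteq A$, let $B^\sharp$ be the union of the blocks of the steps retained in $\Delta|B$. Clearly $B^\sharp\cong(\Delta|B)^\sharp$.

\begin{lemma}\label{lem:types}
Cells $s,s'$ of $A_t$ have the same type over $W_t$ if and only if $s\equiv_ts'$. In that case there is an isomorphism $W_t\cup s^\sharp\to W_t\cup s'^\sharp$ taking $s$ to $s'$.
\end{lemma}
\begin{proof}
Inequivalent cells of equal size either have different shapes or were separated by a split $i<t$. In the latter case $X_i\cup s$ and $X_i\cup s'$ have different labels.

Let $s\equiv_ts'$. By (D1) it suffices to compare the labels of $x\cup s$ and $x\cup s'$ for $x\subseteq W_t$. Put $y=x\cap A$. By (D3) and (D4), $\lambda(y\cup s)=\lambda(y\cup s')$. If these two sets are cells, then repeated use of (D3) shows that they are equivalent at the leaf $\min y$ (at time $t$, if $y$ is empty). So they have the same shape, and every earlier split treats them alike. This covers all non-zero labels.

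Finally, $\Delta|s\cong\Delta|s'$, and by (D1) both retain the same steps before $t$. Sets meeting both $W_t$ and a later auxiliary vertex have label $0$. This gives the isomorphism.
\end{proof}

\begin{lemma}\label{lem:tight}
If $B\subseteq A$ is finite, with $|B|\leq m$ if $k=\infty$, then $B^\sharp$ is tight in $\Delta^\sharp$.
\end{lemma}
\begin{proof}
Let $z\in X_t$, where step $t$ is not retained. Sets containing $z$ and an auxiliary vertex of $B^\sharp_{>z}$ have label $0$. So do sets containing $z$ and a subset of $B$ that is too large to be a cell. Cells of $B$ with the same type over $W_t$ are equivalent at time $t$, hence at time $t+1$, and so they have the same type over $W_{t+1}$. As nothing is forbidden, $z$ is redundant.
\end{proof}

Let $M$ be as in Theorem~\ref{thm:ramsey} and let $\psi$ embed its underlying structure into $K$. Give a subset of $M$ the colour of the $\psi$-image of its non-auxiliary part, if this part has at most $n$ elements. The size of $B^\sharp$ is bounded in terms of $|B|$. So Theorem~\ref{thm:ramsey} and Lemma~\ref{lem:tight} give $g\colon\Delta^\sharp\to M$ such that $\psi g[B]$ has colour $\beta((\Delta|B)^\sharp)$ whenever $|B|\leq n$. This proves Theorem~\ref{thm:main}(b).

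\subsection{The lower bound}\label{sec:lower}
Fix a diary $\Theta$ on $K$. The sizes of all finite structures built below are bounded in terms of $n$; let $N$ be such a bound. Colour $E\subseteq M$ by the isomorphism type of $\Theta|\psi[E]$. Theorem~\ref{thm:ramsey} assigns to each $E\in\K$ of size at most $N$ a diary $\beta(E)$ on its underlying structure. Every $\beta(E)$ is isomorphic to a restriction of $\Theta$, and
\begin{equation}\label{eq:beta}
\beta(H)|E=\beta(E)\qquad\text{if $E$ is tight in $H$.}
\end{equation}

Let $W$ be an initial segment of a finite $H\in\K$, with last vertex $w$. A \emph{tail} of a cell $s\subseteq H\setminus W$ is a set $F$ such that $s\subseteq F\subseteq H\setminus W$ and $W\cup F$ is tight. The isomorphism type of the tail is that of $W\cup F$ with $s$ marked.

\begin{lemma}\label{lem:tails}
Let $s$ and $s'$ have tails $F$ and $F'$.
\begin{enumerate}[label=(\alph*)]
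\item If the tails are isomorphic, then $s$ and $s'$ are equivalent in $\beta(H)$ just after the leaf $w$.
\item If $s$ and $s'$ lie on different sides of a split of $\beta(H)$ preceding the leaf $w$, then the isomorphism types of the tails determine which of them is on the left.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $g$ embed the sum $W+F+F+\cdots$ of infinitely many copies of $F$ into $M$ as in Theorem~\ref{thm:ramsey}. Just after the leaf $\psi g(w)$, the diary $\Theta$ has finitely many classes, so the images of two copies of $s$ are equivalent. By Lemma~\ref{lem:sum}(b), the two copies of $s$ are therefore equivalent in $\beta(W+F+F)$ just after the leaf $w$.

Now form $H^+=W+F_0+(H\setminus W)$, where $F_0$ is a copy of $F$ containing a copy $s_0$ of $s$. The sets $W\cup F_0\cup F$ and $W\cup F_0\cup F'$ are tight and isomorphic to $W+F+F$. By~\eqref{eq:beta}, $s_0$ is equivalent to both $s$ and $s'$ in $\beta(H^+)$ just after the leaf $w$. Since $H$ is tight in $H^+$, the claim follows.

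(b) Form $W+F_0+F_0'+(H\setminus W)$ with copies of both tails. By Lemma~\ref{lem:sum} and (a), the copies of $s$ and $s'$ go to the same sides of the split as $s$ and $s'$ do. So the answer can be read from $\beta(W+F_0+F_0')$.
\end{proof}

For a diary $\Delta$ on a structure $A$ with at most $n$ vertices, put
\[\Delta^*=\beta(\Delta^\sharp)|A.\]
This is again a diary on $A$, and it occurs in $\Theta$. By Lemma~\ref{lem:tight} and~\eqref{eq:beta}, $\Delta^*|s=(\Delta|s)^*$ for every cell $s$. There are finitely many diaries on $A$, so the next proposition proves Theorem~\ref{thm:main}(c).

\begin{prop}\label{prop:inj}
The map $\Delta\mapsto\Delta^*$ is injective.
\end{prop}
\begin{proof}
We use induction on $|A|$.

\smallskip\noindent\emph{Step 1: $\Delta$ and $\Delta^*$ have the same initial state.}
Two distinct cells of equal size are proper subsets of $A$. By induction, they have the same shape in $\Delta$ if and only if they do in $\Delta^*$.

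\smallskip\noindent\emph{Step 2: just after the leaf $\max X_t$, the state of $\beta(\Delta^\sharp)$ restricted to $A$ is state $t+1$ of $\Delta$.}
Let $W=W_{t+1}$. The vertices of $A$ that remain are those of $A_{t+1}$. If $s\equiv_{t+1}s'$, then $s^\sharp\setminus W$ and $s'^\sharp\setminus W$ are isomorphic tails, by Lemmas~\ref{lem:sum}(a), \ref{lem:types} and~\ref{lem:tight}. So Lemma~\ref{lem:tails}(a) applies. Cells of different shapes are separated by Step 1. If $s$ and $s'$ were separated by a split $i\leq t$, then $X_i\cup s$ and $X_i\cup s'$ have different labels in the underlying structure, so they are separated in $\beta(\Delta^\sharp)$ by (D3).

\smallskip\noindent\emph{Step 3: $\Delta^*$ differs from $\Delta$ only by exchanging left and right in some splits.}
We know that $\Delta^*$ passes through all the states of $\Delta$. If step $t$ of $\Delta$ is a split, there is no state strictly between states $t$ and $t+1$. If it is the leaf $u$, then $\Delta^*$ goes from state $t$ to state $t+1$ by some splits followed by this leaf. These splits cannot divide a class of cells avoiding $u$. If $us\equiv_tus'$, then $s\equiv_ts'$, so $s$ and $s'$ are still equivalent when $\Delta^*$ removes $u$. By (D3), so are $us$ and $us'$. Hence there are no such splits.

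\smallskip\noindent\emph{Step 4: left and right can be recovered.}
Suppose that $\Delta_1\neq\Delta_2$ and $\Delta_1^*=\Delta_2^*$. By Step 3 the two diaries have the same states. By induction, they agree on every cell other than $A$. Let $t$ be the first split at which they differ. Choose $s$ and $s'$ so that $s$ goes left and $s'$ goes right in $\Delta_1$; in $\Delta_2$ it is the other way round.

The structure $W=W_{t+1}$ is the same in both encodings. Consider the four tails $s^\sharp\setminus W$ and $s'^\sharp\setminus W$ in $\Delta_1^\sharp$ and $\Delta_2^\sharp$. None of them contains $s\cup s'$. By the choice of $t$ and Lemma~\ref{lem:types} at time $t$, they are all isomorphic except for the label of $X_t$ together with the marked cell. That label records the side. So the tail of $s$ in $\Delta_1^\sharp$ is isomorphic to the tail of $s'$ in $\Delta_2^\sharp$, and vice versa. By Lemma~\ref{lem:tails}(b), $s$ goes left in $\Delta_1^*$ if and only if $s'$ goes left in $\Delta_2^*$. This is a contradiction.
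\end{proof}

\section{Big Ramsey degrees of clique-free 3-uniform hypergraphs}\label{sec:free}
Fix $r\geq4$. A \emph{clique} is a set all of whose triples are edges, and $A$ is now an ordered 3-uniform hypergraph with no $r$-clique. The cells are the vertices and the pairs. A vertex that forms edges with all pairs from certain classes rules out later $(r-1)$-cliques within those classes. As with the age changes of the binary theory~\cite{Exact}, we record such losses as further steps.

A pair $u<v$ has \emph{sign} $+$ if $u$ goes left in the split that separates $u$ from $v$, and sign $-$ otherwise. Equivalent pairs will have equal signs. The signs on a triple $a<b<c$ are \emph{cyclic} if those of $ab$ and $bc$ agree and differ from that of $ac$. This never happens in $A$, because left and right order the vertices linearly.

A \emph{configuration} at time $t$ describes a potential clique. It is a finite ordered set $Y$ with a class $c(s)$ of vertices or pairs assigned to each vertex or pair $s$ of $Y$. We require that for $a<b$ the pairs in $c(ab)$ have their first vertex in $c(a)$ and their second in $c(b)$, and that no triple has cyclic signs. Classes may be repeated. Every finite subset of $A_t$ defines a configuration. A \emph{lift} of $c$ is a configuration at time $t+1$ on the same set whose classes are contained in those of $c$.

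The \emph{pattern} of $c$ is $(S,y)$, where $S$ is the set of classes of pairs that $c$ uses and $y=|Y|$. Put $(S',y')\preceq(S,y)$ if $S'\subseteq S$ and $y'\geq y$. A state will now also declare each configuration \emph{open} or \emph{blocked}. We use the following terms.
\begin{itemize}
\item A pattern is \emph{live} if it belongs to an open configuration with at least three vertices. It is \emph{critical} if it is $\preceq$-minimal among the live patterns.
\item A class $p$ of pairs is \emph{fresh} if $(\{p\},r-1)$ is live. This pattern is then critical.
\item To \emph{block} a pattern is to block every configuration that has a subconfiguration with this pattern.
\end{itemize}

\begin{definition}\label{def:rdiary}
An \emph{$r$-diary} on $A$ is a sequence of states satisfying (D1) in which every vertex is eventually removed. Initially all vertices are equivalent, two pairs are equivalent if and only if they have the same sign, and the blocked configurations are those with at least $r$ vertices. Each step is of one of the following kinds. Except as stated, classes do not change and lifts inherit their status.
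\begin{enumerate}[label=(R\arabic*)]
\item \emph{Pair split.} A class $p$ of pairs is divided into a left class $p_0$ and a right class $p_1$, and $(\{p_1\},r-1)$ is blocked. The blocking has an effect only if $p$ is fresh.
\item \emph{Vertex split.} A class of vertices is divided into a left class $x_0$ and a right class $x_1$. No pair in a fresh class may meet both $x_0$ and $x_1$. A fresh class that has pairs inside $x_0$ and pairs inside $x_1$ is divided into these two parts.
\item \emph{Blocking.} One critical pattern is blocked.
\item \emph{Leaf.} The vertex $u=\min A_t$ is removed, subject to (D3) and the following condition. Let $c$ be a configuration not using the class of $u$, all of whose classes of pairs consist of pairs forming edges with $u$. Let $u+c$ be obtained by adding $u$ as a first vertex, with the classes given by (D3). If $c$ is open, then $u+c$ must be open. The patterns of these open configurations $u+c$ are called \emph{protected}.
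\end{enumerate}
Finally, we require:
\begin{enumerate}[resume,label=(R\arabic*)]
\item At each step, every critical pattern is the pattern of a configuration with an open lift, unless the step is the blocking of this pattern or a leaf that protects it.
\end{enumerate}
\end{definition}

Condition (R5) says that whatever can be blocked just before it disappears must be blocked. Pair splits satisfy it automatically, since one can lift using $p_0$. Note that $u+c$ has no cyclic triple, as each triple containing $u$ has the classes of a triple of $A$.

\begin{theorem}\label{thm:free}
Theorem~\ref{thm:main} holds, for every $n$, with 3-uniform hypergraphs without $r$-cliques in place of $\Lambda$-structures and $r$-diaries in place of diaries.
\end{theorem}

Theorem~\ref{thm:B} follows from this just as Theorem~\ref{thm:A} did. The restriction of a state to $B$ keeps the classes that meet the cells of $B$ and the configurations made of these classes.

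\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Restrictions of $r$-diaries are $r$-diaries.
\item In an $r$-diary, the configuration of every clique of $A_t$ is open.
\item An $r$-diary on a pair $s$ blocks the patterns with the single class $\{s\}$ and $y=r-1,\ldots,3$ in this order, splits the two vertices, and removes them. So it is determined by the sign of $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A pattern made of classes that meet $B$ is live, or critical, in $\Delta|B$ exactly when it is so in $\Delta$. A split with both sides meeting $B$ remains a split. A split of a fresh class of which only the right side meets $B$ becomes a blocking. It satisfies (R5), because it affects only configurations with the blocked pattern. Other splits do not change the state of $B$. A blocking is retained exactly when all its classes meet $B$, and a leaf exactly when it lies in $B$. Conditions (R2) and (R4) pass to $B$.

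So does (R5), since the configurations witnessing it use only the classes of the given pattern. The one exception is a fresh class $p$ divided by a vertex split. But the only critical pattern containing $p$ is $(\{p\},r-1)$, and it lifts to either part of $p$.

(b) A blocked clique stays blocked until its first vertex is removed. By (R4) the rest of it is blocked too. Continuing, we reach a blocked pair, but configurations with at most two vertices are never blocked.

(c) Before the split, the only critical pattern is the live one with the largest $y$. After the split no configuration has three vertices. Now apply (R5).
\end{proof}

\subsection{Existence of $r$-diaries}
First choose the vertex splits and leaves as in Section~\ref{sec:random}, so that at the leaf $u$ the classes of vertices are given by $u$-similarity. This fixes the signs. We now insert the other steps, keeping all cliques of $A_t$ open.

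To \emph{saturate} a state, repeat the following as long as possible: among the critical patterns that are not patterns of cliques of $A_t$, block one with the largest $y$. Cliques stay open. Condition (R5) holds, because any other critical pattern either belongs to a clique or has at most $y$ vertices. In a saturated state every critical pattern belongs to a clique.

At the start of stage $u$, split each class of pairs, where necessary, sending to the right the pairs that form edges with $u$. These pairs span no $(r-1)$-clique. Before a vertex split into $x_0$ and $x_1$, split off to the right, where necessary, the pairs meeting both $x_0$ and $x_1$. They span no triangle. Then split each class that spans no $(r-1)$-clique according to the sides taken by its two vertices. The other classes are fresh and have no pair meeting both sides. Saturate. The vertex split now satisfies (D1), (R2) and (R5).

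Before the leaf $u$, saturate again. If $v$ and $v'$ are equivalent, then $uv$ and $uv'$ have the same sign and none of our splits has separated them. The rest of (D3) is clear. Condition (R5) holds because critical patterns belong to cliques.

For (R4), observe that every blocked configuration has a subconfiguration $d$ such that all configurations with pattern $\preceq$ that of $d$ are blocked. Indeed, this is true initially and every step preserves it. Suppose that $c$ is open and $u+c$ is blocked, and choose such a $d$. Then $d=u+c'$, where $c'$ is open and has at least two vertices. There is a clique $Y$ whose pattern is $\preceq$ that of $c'$: use saturation if $c'$ has three or more vertices, and a member of its class of pairs otherwise. Then $uY$ is a clique whose pattern is $\preceq$ that of $d$. So it is blocked, a contradiction.

\subsection{The upper bound}
Let $\K$ be the class of ordered 3-uniform hypergraphs in which some vertices are marked as non-auxiliary and some pairs carry signs. We forbid $r$-cliques, and edges with three cyclic signs. The assumptions of Section~\ref{sec:ramsey} hold with $k=3$.

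Define $\Delta^\sharp$, $W_t$ and $B^\sharp$ as before, keeping the edges and signs of $A$. A step other than a leaf gets a block $X$ of auxiliary vertices, a set $V$ of vertices of $A_t$ and a set $P$ of pairs of $A_t$. It contributes as edges all triples inside $X$, all triples with two vertices in $X$ and one in $V$, and all triples consisting of a vertex of $X$ and a pair from $P$. The data are as follows.
\begin{itemize}
\item For a pair split, $|X|=1$, $V=\emptyset$ and $P=p_1$.
\item For a vertex split, $|X|=2$, $V=x_1$ and $P=\emptyset$.
\item For the blocking of $(S,y)$, we take $|X|=r-y$ and $P=\bigcup S$, and $V$ is the union of the classes of vertices met by these pairs.
\end{itemize}
Again $B^\sharp\cong(\Delta|B)^\sharp$, also when a pair split turns into a blocking. Lemma~\ref{lem:types} holds with the same proof. Indeed, $V$ and $P$ are unions of classes of the next state, pairs separated by a vertex split have faces of different types, and the shape of a pair is its sign.

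For a configuration $c$ on $Y$ at time $t$, let $W_t+c$ be the structure on $W_t\cup Y$ in which $Y$ is a clique and each cell $s$ of $Y$ has the type over $W_t$ of the members of $c(s)$. It has no cyclic triple, since a signed triple either lies in $Y$ or has the signs of a triple of $A$.

\begin{lemma}\label{lem:age}
The structure $W_t+c$ has no $r$-clique if and only if $c$ is open. In particular, $\Delta^\sharp\in\K$.
\end{lemma}
\begin{proof}
We use induction on $t$; the case $t=0$ is clear. Let $c$ be a configuration at time $t+1$ and a lift of $\bar c$. Deleting $X_t$ from $W_{t+1}+c$ gives $W_t+\bar c$. So we may assume that $\bar c$ is open, and we need only consider $r$-cliques meeting $X_t$.

If step $t$ is not a leaf, no edge meets both $X_t$ and $W_t$, so such a clique lies in $X_t\cup Y$. For a vertex split there is none. For a pair split there is one exactly when $c$ has a subconfiguration with pattern $(\{p_1\},r-1)$. For the blocking of $(S,y)$ there is one exactly when $c$ has a subconfiguration on $y$ vertices with all its classes of pairs in $S$. As $(S,y)$ is critical and $\bar c$ is open, this subconfiguration has pattern $(S,y)$. In each case the clique exists exactly when $c$ becomes blocked.

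Let step $t$ be the leaf $u$, so that $c$ is open. Suppose that an $r$-clique contains $u$, and let $c'$ be the subconfiguration on its part in $Y$. By induction $c'$ is open, so $u+c'$ is open by (R4). But $W_t+(u+c')$ contains the clique, a contradiction.

The last assertion follows by taking $c$ empty.
\end{proof}

We can now prove Lemma~\ref{lem:tight} for $r$-diaries. Its earlier proof defines a rule for $z\in X_t$, and it remains to exclude an obstruction $Y$. All triples of a forbidden structure are edges, so $Y$ is a clique and each of its vertices lies in an edge with $z$. Hence, by $(*)$, the cells of $Y$ have the types of cells of $B$. As $Y$ comes from a member of $\K$, it has no cyclic triple. So $Y$ defines a configuration $c$ of $\Delta|B$ at time $t$ with $W_t+c\in\K$. By Lemma~\ref{lem:age}, $c$ is open. Step $t$ is not retained, so $c$ is still open at time $t+1$. The forbidden structure thus lies in $W_{t+1}+c\in\K$, a contradiction.

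Part (b) of Theorem~\ref{thm:free} now follows exactly as in Section~\ref{sec:random}.

\subsection{The lower bound}
Define $\beta$ and $\Delta^*$ as in Section~\ref{sec:lower}. The proof of Lemma~\ref{lem:tails} is unchanged. It remains to prove Proposition~\ref{prop:inj} for $r$-diaries, and we follow its four steps.

\smallskip\noindent\emph{Step 1.}
If $|A|\geq3$, then by induction $\Delta\mapsto\Delta^*$ permutes the two $r$-diaries on a pair. So it keeps all signs or reverses all signs. If $|A|\leq2$, there is at most one pair. In both cases $\Delta$ and $\Delta^*$ have the same initial partition and the same notion of a cyclic triple.

\smallskip\noindent\emph{Step 2.}
Let $W=W_{t+1}$ and $w=\max W$. As before, the partition of $\beta(\Delta^\sharp)$ just after the leaf $w$ restricts to $\equiv_{t+1}$; pairs separated by a vertex split are covered by (D1). We must show that each configuration $c$ has the same status in the two states.

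If $c$ is blocked in $\Delta$, then $W+c$ contains an $r$-clique. Apply Lemma~\ref{lem:age} to the $r$-diary $\beta(\Delta^\sharp)$, whose removed vertices at this time form $W$. It shows that $c$ is blocked there too.

Let $c$ be open in $\Delta$, on a set $Y$ with at least three vertices. Then $W+c\in\K$. We insert the following auxiliary blocks between $W$ and $Y$, with edges given by $V$ and $P$ as above.
\begin{enumerate}
\item Consider in turn each pair $s$ of $Y$ whose vertices have the same class $x$. For each $y$ such that $(\{c(s)\},y)$ is live, in decreasing order, add a block of size $r-y$ with $V=\{a\in Y:c(a)=x\}$ and $P=\{s\}$.
\item For each class $x$, list the vertices of $Y$ of class $x$ as $a_1,\ldots,a_l$ from left to right according to the signs. For $i=1,\ldots,l-1$ add a block of size two with $V=\{a_{i+1},\ldots,a_l\}$ and $P=\emptyset$.
\end{enumerate}
Call the result $W\cup G$. A clique meeting one of these blocks has at most $r-1$ vertices, so $W\cup G\in\K$.

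For a pair $s$ of $Y$, let $F_s$ consist of $s$ and, if its vertices have the same class, of its own blocks from (1) and the first block from (2) that separates them. We claim that $F_s$ is a tail. An omitted auxiliary vertex forms no edge with $s$, and it treats the two vertices of $s$ alike as long as they have the same type. An obstruction for it would have at most one vertex, and so would be old. At an omitted vertex of $Y$, the remaining vertices of $s$ have different types. An obstruction would have at most two vertices, and again would be old. This proves the claim.

By Lemma~\ref{lem:basic}(c), $F_s$ is isomorphic to the tail $s'^\sharp\setminus W$ of any $s'\in c(s)$. Form $H^+=W+G+(\Delta^\sharp\setminus W)$. By Lemmas~\ref{lem:sum} and~\ref{lem:tails}(a), just after the leaf $w$ of $\beta(H^+)$ each pair $s$ of $Y$ is equivalent to the members of $c(s)$. So $c$ is the configuration of the clique $Y$, and it is open by Lemma~\ref{lem:basic}(b). Since $\Delta^\sharp$ is tight in $H^+$, it is open in $\beta(\Delta^\sharp)$.

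\smallskip\noindent\emph{Step 3.}
The diary $\Delta^*$ passes from state $t$ to state $t+1$ of $\Delta$ in one or more steps. As before, none of them is a split if step $t$ is a leaf. Steps cannot be undone, so it suffices to show that the first of them already leads to state $t+1$. This is clear if it is a leaf or a vertex split.

Suppose that it splits a class $p$ of pairs. Then step $t$ of $\Delta$ divides $p$ into the same two parts. Step $t$ is not a vertex split, because then both parts would be fresh in state $t+1$, whereas (R1) leaves the right part non-fresh. So it is a pair split. If $p$ is fresh, the two splits have the same left class, namely the part that stays fresh. In either case they lead to the same state.

Suppose that it blocks a critical pattern $\pi$. Then no configuration with pattern $\pi$ has an open lift in state $t+1$. By (R5), step $t$ is either the blocking of $\pi$, as required, or a leaf $u$ protecting $\pi$. In the latter case $\pi$ is the pattern of some $u+c$ with $c$ open in state $t+1$. When $\Delta^*$ removes $u$, the configuration $c$ is open and $u+c$ is blocked. This contradicts (R4).

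\smallskip\noindent\emph{Step 4.}
Two $r$-diaries with the same states can differ only at vertex splits and at splits of non-fresh classes of pairs. Let $t$ be the first such difference, and choose $s$ and $s'$ on opposite sides. Step $t$ is retained neither in the restriction to $s$ nor in that to $s'$. Its block affects their tails only through the label of $X_t$ together with the marked cell. So the earlier Step 4 applies word for word. This completes the proof of Theorem~\ref{thm:free}.\qed

\section{Counting diaries}
A pair of vertices carries two diaries and two $r$-diaries. On three vertices $1<2<3$, the vertex splits and leaves can be arranged in 16 ways, as for the rationals. Let $o$ be the vertex that splits off first. Call the arrangement \emph{late} if the leaf $1$ precedes the second vertex split, and \emph{early} otherwise. The table gives the number of completions of each arrangement, found by direct enumeration. In the random 3-uniform hypergraph $\str R$ the count is the same for edges and non-edges.

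\begin{center}
\begin{tabular}{l|c|c|cc}
 & arrangements & $\str R$ & $\str H_4$, edge & $\str H_4$, non-edge\\\hline
$o=2$ & 4 & 2 & 118 & 300\\
$o\neq2$, early, mixed signs & 4 & 4 & 156 & 386\\
$o\neq2$, early, equal signs & 4 & 16 & 192 & 506\\
late, mixed signs & 2 & 1 & 3 & 6\\
late, equal signs & 2 & 2 & 3 & 8\\\hline
total number of diaries & & 94 & 1876 & 4796
\end{tabular}
\end{center}

For example, in the second row for $\str R$, the two pairs containing $o$ start in one class and the third pair in another. The first class splits in one of two ways, either before the first vertex split or between the two vertex splits. The totals are the degrees for colourings of copies; the degrees for embeddings are six times larger.

The description also gives the rate of growth.

\begin{corollary}
Fix $k\geq3$. The logarithm of the big Ramsey degree of any $n$-vertex hypergraph in the random $k$-uniform hypergraph is
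\[\Bigl(\frac{2}{(k-2)!}+o(1)\Bigr)\,n^{k-1}\log n.\]
\end{corollary}
\begin{proof}
Put $C=\binom n{k-1}$. There are $(1+o(1))C$ cells. In a diary they can be ordered so that every class is an interval and left classes precede right ones. The diary is determined by this order and by the time, if any, at which each gap between consecutive cells is cut. So there are at most $C^{(2+o(1))C}$ diaries, and the factor $n!$ for the order of the vertices is negligible.

Conversely, consider diaries that split all classes into singletons before the first leaf, larger cells first. Fix the splits of the cells of size less than $k-1$. The cells of size $k-1$ then fall into boundedly many shapes, and a class of $p$ cells can be split into singletons in $p!\,(p-1)!$ ways. This gives $C^{(2-o(1))C}$ diaries.
\end{proof}

Theorem~\ref{thm:ramsey} allows forbidden cliques in every uniformity, but we have not obtained an exact description for them when $k\geq4$. The missing ingredient is a replacement for the condition on cyclic signs, which should say when the shapes prescribed by a configuration can occur together.

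\begin{thebibliography}{99}
\bibitem{Types} A. Aranda, S. Braunfeld, D. Chodounsk\'y, J. Hubi\v cka, M. Kone\v cn\'y, J. Ne\v set\v ril and A. Zucker, \emph{Type-respecting amalgamation and big Ramsey degrees}, arXiv:2303.12679.
\bibitem{Successor} M. Balko, D. Chodounsk\'y, N. Dobrinen, J. Hubi\v cka, M. Kone\v cn\'y, J. Ne\v set\v ril and A. Zucker, \emph{Ramsey theorem for trees with successor operation}, arXiv:2311.06872.
\bibitem{Exact} M. Balko, D. Chodounsk\'y, N. Dobrinen, J. Hubi\v cka, M. Kone\v cn\'y, L. Vena and A. Zucker, \emph{Exact big Ramsey degrees for finitely constrained binary free amalgamation classes}, J. Eur. Math. Soc. 28 (2026), 2101--2150.
\bibitem{Source} M. Balko, D. Chodounsk\'y, J. Hubi\v cka, M. Kone\v cn\'y and L. Vena, \emph{Big Ramsey degrees of 3-uniform hypergraphs}, arXiv:1906.03888.
\bibitem{Finite} M. Balko, D. Chodounsk\'y, J. Hubi\v cka, M. Kone\v cn\'y and L. Vena, \emph{Big Ramsey degrees of 3-uniform hypergraphs are finite}, Combinatorica 42 (2022), 659--672.
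\bibitem{BBH} V. Bergelson, A. Blass and N. Hindman, \emph{Partition theorems for spaces of variable words}, Proc. London Math. Soc. 68 (1994), 449--476.
\bibitem{BPT} M. Bodirsky, M. Pinsker and T. Tsankov, \emph{Decidability of definability}, J. Symb. Log. 78 (2013), 1036--1054.
\bibitem{Languages} S. Braunfeld, D. Chodounsk\'y, N. de Rancourt, J. Hubi\v cka, J. Kawach and M. Kone\v cn\'y, \emph{Big Ramsey degrees and infinite languages}, Adv. Comb. 2024:4.
\bibitem{Devlin} D. Devlin, \emph{Some partition theorems and ultrafilters on $\omega$}, PhD thesis, Dartmouth College, 1979.
\bibitem{Dobrinen} N. Dobrinen, \emph{The Ramsey theory of Henson graphs}, J. Math. Log. 23 (2023).
\bibitem{Hu} Y. Hu, \emph{Big Ramsey degrees and structures in relational languages}, arXiv:2610.25715.
\bibitem{HKZ} J. Hubi\v cka, M. Kone\v cn\'y and A. Zucker, announcement of diaries for the generic 3-uniform hypergraph, as reported in~\cite[Section 1]{Hu}.
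\bibitem{LSV} C. Laflamme, N. Sauer and V. Vuksanovic, \emph{Canonical partitions of universal structures}, Combinatorica 26 (2006), 183--205.
\bibitem{Sauer} N. Sauer, \emph{Coloring subgraphs of the Rado graph}, Combinatorica 26 (2006), 231--253.
\bibitem{Todorcevic} S. Todorcevic, \emph{Introduction to Ramsey spaces}, Princeton University Press, 2010.
\bibitem{Zdynamics} A. Zucker, \emph{Big Ramsey degrees and topological dynamics}, Groups Geom. Dyn. 13 (2019), 235--276.
\bibitem{Zbinary} A. Zucker, \emph{On big Ramsey degrees for binary free amalgamation classes}, Adv. Math. 408 (2022), 108585.
\end{thebibliography}

\end{document}
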